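\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[colorlinks=true,linkcolor=blue!55!black,
  citecolor=blue!55!black,urlcolor=blue!55!black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}

\title{A Simple Proof of Ratio Two for\\
Online Bin Packing with Per-Bin Maximum Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

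\begin{abstract}
In online bin packing with per-bin maximum delay, arriving items are sealed
into unit bins, and a bin costs one plus the longest wait among its items.
Lu, Ren, and Liu proved that Next Fit with a uniformly random silence
threshold has strict competitive ratio exactly $2$. We give a simpler proof.
Merge the overlapping lifetimes of the offline bins into windows. A window
of length $\ell$ with $k$ offline bins costs the optimum at least $k+\ell$.
It accounts for at most $2k-1+\ell$ online bins in expectation and at most
$\ell+1$ online delay. Adding these two bounds proves the theorem. The
argument applies to every threshold $X\in[0,1]$ with $\Pr[X<d]\le d$,
including the constant $X=1$. It therefore also shows that the optimal
deterministic ratio is $2$, which was left open.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A packer who receives items over time can save bins by waiting, but must pay
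for the wait. In \emph{online bin packing with per-bin maximum delay},
introduced by Lu, Ren, and Liu~\cite{lu2026bin}, each bin is charged one unit
for its use and one unit for every unit of time that its oldest item has
waited. The goal is to minimize the total charge.

Their algorithm, Capacity-Overflow Random Silence (CORS), keeps a single open
bin. It seals this bin when an item fails to fit, or when nothing has arrived
for $X$ time units, where $X$ is drawn once, uniformly from $[0,1]$. Their
main theorem~\cite[Theorem~4.1]{lu2026bin} states that CORS is strictly
$2$-competitive against an oblivious adversary and that the factor $2$ is
tight for CORS.

The proof in~\cite{lu2026bin}, the only earlier one we know of, divides the
input into random clusters at the timeouts. It expresses the online cost
through a second process that ignores capacity. It then compares Next Fit
with an optimal packing of each cluster, and bounds these packings by counting
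the fragments into which the clusters cut the offline bins. The resulting
term already uses the whole budget $2\OPT$. A signed remainder is left, and
integration against the uniform density shows that its mean is nonpositive.

Does the factor two depend on this computation? Does it depend on randomness
at all? The answer to both questions is no.

\paragraph{The main result and the idea of its proof.}
We let the offline solution divide the input. The \emph{lifetime} of a bin
runs from its first arrival to its sealing, and a \emph{window} is a
connected component of the union of the offline lifetimes. Windows do not
depend on $X$ and never cut an offline bin. A window of length $\ell$ with
$k$ offline bins receives volume at most $k$ and costs the optimum at least
$k+\ell$.

After the first online opening in a window, the volume allows at most $2k-2$
openings by overflow, and the length allows at most $\ell$ expected openings
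after timeouts. Online delay accrues at rate at most one, and only during a
window or in the unit of time after it. The whole proof is the sum
\[
  \underbrace{1+(2k-2)+\ell}_{\text{online bins}}
  \;+\;\underbrace{\ell+1}_{\text{online delay}}
  \;=\;2(k+\ell).
\]
The capacity-free process, the optimal packings of clusters, the fragment
count, and the signed integral are all unnecessary.

\paragraph{Other thresholds.}
The proof uses only that $0\le X\le1$ and $\Pr[X<d]\le d$. The constant
$X=1$ qualifies, so a deterministic linear-time algorithm has ratio $2$,
matching the known lower bound. The deterministic upper bounds
in~\cite{lu2026bin} are $1+\sqrt3$ in polynomial time and $(3+\sqrt5)/2$ with
unrestricted computation, and the gap to $2$ is listed there as open. The
guarantee $2+2^{-b}$ given there for $b$ random bits also improves to $2$.

\paragraph{Related work.}
The algorithm, the tightness example, and the idea of charging a timeout to
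the length of its gap are due to Lu et al.~\cite{lu2026bin}. They also
exploit the $-1$ in the Next-Fit bound $2k-1$, once per random cluster; we
collect it once per window. Our windows are essentially the blocks that appear
in the proofs of their Theorems~5.1 and~A.1, where they serve only to count the
gaps that no offline bin crosses. The new step is to run the Next-Fit volume
argument on an entire window, straight through its timeouts.

Pairing adjacent Next-Fit bins is a classical argument~\cite{johnson1974}.
Bounding a cost from below by the length of a union of intervals is standard
in busy-time scheduling~\cite{flammini2010}. For bin packing with dispatch
deadlines, Chiang et al.~\cite{chiang2026} likewise count the Next-Fit bins
explained by time separately from those explained by volume, and obtain
ratio $3$ in that model.

Without capacity, the problem is TCP acknowledgment with maximum delay, for
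which Dooly et al.~\cite{dooly2001} determined the deterministic ratio $2$.
Lu et al.~\cite{lu2026line} obtain the same ratio when batches have bounded
cardinality, which corresponds to equal item sizes. None of these results is
assumed in our proofs.

\paragraph{Organization.}
Section~\ref{sec:model} fixes the model, and Section~\ref{sec:offline}
constructs the windows. Section~\ref{sec:online} proves the main theorem.
Section~\ref{sec:deterministic} draws the deterministic consequence.

\section{Preliminaries}
\label{sec:model}

An input is a finite list of items $1,\ldots,n$ with sizes $s_i\in(0,1]$ and
arrival times $0\le a_1\le\cdots\le a_n$. Simultaneous items are listed in an
arbitrary fixed order. We put $g_j=a_{j+1}-a_j$, and call
$\vol(B)=\sum_{i\in B}s_i$ the \emph{volume} of a set $B$ of items.

A schedule partitions the items into nonempty bins of volume at most one and
seals each bin $B$ at a time $t_B\ge\max_{i\in B}a_i$. Several bins may be
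sealed at once. The \emph{lifetime} of $B$ is the closed interval
$[\min_{i\in B}a_i,\,t_B]$, possibly a single point. We say that $B$
\emph{opens} at the left endpoint, and we call the length of the interval the
\emph{delay} of $B$. The cost of a schedule is its number of bins plus the sum
of their delays.

An online algorithm learns of each item at its arrival. It must seal every
item in finite time and is never told that an item is the last. Arrivals at
time $t$ are handled before a timer due at $t$. We write $\ALG$ for the online
cost and $\OPT$ for the least cost of any schedule. An algorithm is
\emph{strictly $\rho$-competitive against an oblivious adversary} if
$\E[\ALG]\le\rho\OPT$ on every input fixed in advance of its random choices.
Its \emph{strict competitive ratio} is the infimum of such $\rho$.

\section{Offline Windows}
\label{sec:offline}

Fix an input and an optimal schedule. A \emph{window} is a connected component
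of the union of the lifetimes of its bins; see Figure~\ref{fig:windows}. The
windows are finitely many disjoint closed intervals. For a window $W$, let
$\ell_W$ be its length and let $k_W\ge1$ be the number of offline bins whose
lifetimes lie in $W$.

\begin{lemma}[Window bounds]
\label{lem:windows}
Every item arrives in a window, the items arriving in $W$ have volume at most
$k_W$, and
\begin{equation}
  \label{eq:opt}
  \OPT\ge\sum_W(k_W+\ell_W).
\end{equation}
\end{lemma}

\begin{proof}
An item arrives during the lifetime of its own offline bin. Hence it arrives
in a window, and the items arriving in $W$ are exactly those of the $k_W$ bins
of $W$. The lifetimes of these bins cover $W$, so their delays sum to at least
$\ell_W$.
\end{proof}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[x=0.9cm,y=0.7cm,>=Latex,font=\small]
    \node[left] at (0,1.75) {offline lifetimes};
    \foreach \a/\b/\y in {0.5/2.5/2,1.7/4/1.5,3.2/4.6/2,7.2/8.6/2} {
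      \draw[very thick,blue!65!black] (\a,\y)--(\b,\y);
      \fill[blue!65!black] (\a,\y) circle (2pt);
      \fill[blue!65!black] (\b,\y) circle (2pt);
    }
    \node[left] at (0,0.4) {windows};
    \draw[fill=blue!10] (0.5,0) rectangle (4.6,0.8);
    \draw[densely dashed] (4.6,0) rectangle (6.4,0.8);
    \draw[fill=blue!10] (7.2,0) rectangle (8.6,0.8);
    \draw[densely dashed] (8.6,0) rectangle (10.4,0.8);
    \node at (2.55,0.4) {$k=3$};
    \node at (5.5,0.4) {$+1$};
    \node at (7.9,0.4) {$k=1$};
    \node at (9.5,0.4) {$+1$};
    \draw[->,thick] (0.1,0)--(11,0) node[right] {$t$};
  \end{tikzpicture}
  \caption{Four offline bins form two windows. All online delay falls inside
  the windows and their dashed unit extensions.}
  \label{fig:windows}
\end{figure}

\section{Random Silence on a Window}
\label{sec:online}

Algorithm~\ref{alg:cors} restates CORS. We allow its threshold $X$ to have any
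distribution such that
\begin{equation}
  \label{eq:threshold}
  0\le X\le1
  \qquad\text{and}\qquad
  \Pr[X<d]\le d\quad\text{for all }d\ge0.
\end{equation}
The uniform distribution on $[0,1]$ satisfies~\eqref{eq:threshold} and gives
exactly the algorithm of~\cite{lu2026bin}.

\begin{algorithm}[H]
  \caption{CORS~\cite{lu2026bin} with threshold $X$}
  \label{alg:cors}
  \begin{algorithmic}[1]
    \State draw $X$ once, and start with an empty buffer $R$
    \Statex \textbf{When item $i$ arrives (simultaneous items in list order):}
    \State \quad if $\vol(R)+s_i>1$, seal $R$ as a bin and empty it
      \Comment{overflow}
    \State \quad add $i$ to $R$ and reset the timer to expire at $a_i+X$
    \Statex \textbf{When the timer expires:}
    \State \quad seal $R$ as a bin and empty it \Comment{timeout}
  \end{algorithmic}
\end{algorithm}

Each online bin consists of consecutive items and is sealed no later than the
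next one opens. A timeout occurs between items $j$ and $j+1$ exactly when
$X<g_j$. We first count the online bins and then add their delay.

\subsection{The number of bins}

\begin{lemma}[Openings in a window]
\label{lem:openings}
The expected number of online bins that open in a window $W$ is at most
$2k_W-1+\ell_W$.
\end{lemma}

\begin{proof}
Let $K_1,\ldots,K_m$ be these bins in order. For $1\le r<m$, let $K_r^+$
consist of $K_r$ and the first item of $K_{r+1}$. All items of $K_r^+$ arrive
in $W$, because the first and the last do. Each $K_r$ with $r<m$ is sealed by
an overflow or by a timeout.

If $K_r$ is sealed by an overflow, then $\vol(K_r^+)>1$. The sets $K_r^+$ with
odd $r$ are disjoint, so their total volume is at most $k_W$ by
Lemma~\ref{lem:windows}. At most $k_W-1$ of them can therefore have volume
above one. The same holds for even $r$. Thus at most $2k_W-2$ indices $r<m$
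are overflows.

If $K_r$ is sealed by a timeout, then $X<g_j$, where $j$ and $j+1$ are the
last two items of $K_r^+$. Different indices $r$ give different $j$.
By~\eqref{eq:threshold}, the expected number of such indices is at most
\[
  \sum_{j:\ a_j,a_{j+1}\in W}\Pr[X<g_j]
  \;\le\sum_{j:\ a_j,a_{j+1}\in W}g_j\;\le\;\ell_W.
\]
Adding one for the last bin, if there is any, gives
$\E[m]\le(2k_W-2)+\ell_W+1$.
\end{proof}

\subsection{The delay and the total cost}

Since $X\le1$, every time in an online lifetime is at most one unit after some
arrival. That arrival lies in a window $[u,v]$, so the time lies in $[u,v+1]$.
The online lifetimes have disjoint interiors, and hence, for every value
of~$X$,
\begin{equation}
  \label{eq:delay}
  \text{total online delay}\;\le\;\sum_W(\ell_W+1).
\end{equation}

\begin{theorem}[Main theorem]
\label{thm:main}
For every threshold distribution satisfying~\eqref{eq:threshold}, and in
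particular for the uniform distribution on $[0,1]$, CORS is strictly
$2$-competitive against an oblivious adversary. For each such distribution,
the factor $2$ is tight.
\end{theorem}

\begin{proof}
Every online bin opens at an arrival, and therefore in a window.
Lemma~\ref{lem:openings}, \eqref{eq:delay}, and~\eqref{eq:opt} give
\[
  \E[\ALG]\le\sum_W(2k_W-1+\ell_W)+\sum_W(\ell_W+1)
  =2\sum_W(k_W+\ell_W)\le2\OPT.
\]
Tightness follows from the example in~\cite{lu2026bin}. Release $2N$ items at
time zero with sizes $1,1/N,1,1/N,\ldots$ in this order. No two neighbors fit
together, so $\ALG\ge2N$ for every $X$. Putting the small items in one bin and
sealing everything at time zero shows $\OPT\le N+1$. Now let $N\to\infty$.
\end{proof}

\begin{remark}
Two other distributions considered in~\cite{lu2026bin}
satisfy~\eqref{eq:threshold} and thus have ratio exactly $2$. The first is
uniform on $\{1/M,2/M,\ldots,1\}$ with $M=2^b$; at most $Md$ of these points
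lie below $d$. The second has density $e^x/(e-1)$ on $[0,1]$, and is used there
for inputs of volume at most one; by convexity, $(e^d-1)/(e-1)\le d$ for
$0\le d\le1$.
\end{remark}

\section{An Optimal Deterministic Threshold}
\label{sec:deterministic}

The deterministic upper bound needs no further analysis. The matching lower
bound is known~\cite{dooly2001}, \cite[Theorem~6.2]{lu2026bin}; we include the
standard adversary for completeness.

\begin{corollary}
\label{cor:deterministic}
CORS with $X=1$ is deterministic, uses $O(1)$ arithmetic operations per item,
and is strictly $2$-competitive. No deterministic online algorithm has a
smaller strict competitive ratio.
\end{corollary}

\begin{proof}
For $X=1$, the probability $\Pr[X<d]$ is zero when $d\le1$ and is $1<d$
otherwise. Thus Theorem~\ref{thm:main} applies. Each item requires one capacity
test and one update of the buffer volume and the timer.

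Against any deterministic algorithm, release $N$ items of size $1/N$: the
first at time zero, and each later one $1/N$ time units after its predecessor
is sealed. The wait $x_i$ of item $i$ is finite, since that item might be the
last. Every online bin is a singleton, so $\ALG=N+\sum_i x_i$. Offline, sealing
each item on arrival costs $N$, while sealing all items together at the last
arrival costs at most $2+\sum_i x_i$. Adding the two bounds gives
$2\OPT\le\ALG+2$. Since $\ALG\ge N$, we obtain $\ALG/\OPT\ge2N/(N+2)$, which
tends to $2$.
\end{proof}

\section{Conclusion and Open Questions}
\label{sec:conclusion}

On each offline window, Next Fit saves one bin against the factor two, and
this bin pays for the timer that runs past the end of the window. The length
of the window pays once for timeouts and once for delay. This accounts for the
ratio $2$ with or without randomness, and shows that capacity does not change
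the optimal deterministic ratio.

\paragraph{Randomized ratios.}
Lu et al.~\cite{lu2026bin} place the optimal randomized ratio between
$e/(e-1)$ and $1+1/\sqrt2$, where the upper bound uses exact packing. We do not
narrow this interval. We also do not know whether a polynomial-time randomized
algorithm can beat $2$. The example in Theorem~\ref{thm:main} applies to every
threshold, so such an algorithm would need a different packing rule.

\end{document}
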